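\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Optimal Fisher information from stochastic quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum system interrogated at random times carries information on the distribution of the waiting times. Here we determine how much of it can be extracted in the Zeno limit, when the operation performed at each of $m$ events is arbitrary and may involve a quantum memory. We derive a family of Fisher information operators in closed form. Every protocol is bounded by one of them and, given enough energy levels, each of them is attained for all moments up to a prescribed order at once. This yields the exact leading Cram\'er-Rao bounds. For an odd moment of order $k$ and intervals of scale $\tau$, the memory lowers the variance from order $\tau^{k-1}/m$ to order $\tau^{k+1}/m$. In an intermediate range of $m$ the information grows as $m^2$, with an optimal prefactor reached by a single memory qubit, if and only if the Hamiltonian has more than $k$ distinct levels. Finally, the results are evaluated for a spin ensemble.
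\end{abstract}


\maketitle

\paragraph{Introduction.---}

An environment often acts on a quantum system through short events separated by random intervals. When the events are frequent projections they freeze the dynamics \cite{Misra}, and the residual decay is governed by a Fisher information \cite{Smerzi} and by the statistics of the intervals \cite{Gherardini}. The system can thus serve as a probe of that statistics, an idea pursued both theoretically and experimentally \cite{Correlations,Virzi}.

M\"uller, Gherardini, Smerzi and Caruso \cite{Source} quantified this sensitivity by a Fisher Information Operator (FIO) acting on perturbations of the waiting-time density. Their FIO describes one protocol, the readout of the final survival probability. It has rank one, and in the Zeno limit it senses only the second moment. This leaves open what the best protocol can learn about the whole distribution.

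Several later results bear on this question. For a fixed probe state the problem is equivalent to subdiffraction imaging. There the information on the $k$th rescaled moment of an object of size $\tau$ is known to be of order $\tau^{2\lceil k/2\rceil}$ \cite{Tsang17,Tsang19,ZJ19}, and this was recently extended to finitely many modes \cite{Zhang}. Under arbitrary control, rapid measurement and reset is optimal for the rates of Markovian noise \cite{Brady}, while bosonic probes of unlimited energy reveal a random phase directly \cite{Huang}. For a general channel with one parameter, purification bounds \cite{Fujiwara,DDM,Kurdzialek} give the asymptotic precision as a semidefinite program \cite{ZJ21}, and there are multiparameter bounds as well \cite{Albarelli,Hayashi}. These general results leave an optimization to be solved for each channel.

In this Letter we solve the optimization for Hamiltonian evolution over short random intervals. We obtain the optimal FIO, with its constants and with the trade-off between different moments, and we construct protocols attaining it. The fixed-probe exponent turns out not to be the limit: with a quantum memory, $\tau^{2\lceil k/2\rceil}$ becomes $\tau^{2\lfloor k/2\rfloor}$. For $k=1$ this is the familiar gain of spin squeezing under dephasing \cite{Ulam}; here it is established for every odd moment. The proofs are given in the Supplementary Information (SI).

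\paragraph{Stochastic quantum measurements with memory.---}

Consider a Hamiltonian $H$ whose spectrum $S$ consists of $d$ distinct energies, $2\le d<\infty$. It acts during $m$ intervals $\mu_j=\tau x_j$. The $x_j$ are independent and have a density $p(x)$ with finite moments of all orders. The moments of the intervals are $\chi_k=\tau^k\int p\,x^k dx$, and the Zeno limit is $\tau\to0$ at fixed $H$ and $p$.

A \emph{protocol} consists of an initial state of the system and of a memory, an arbitrary joint operation at each event, and a final measurement. The memory is noiseless and does not evolve between events. As in Ref.~\cite{Source}, no external clock records the intervals. The definition includes feedback, error correction and entangled probes. We call a protocol \emph{memoryless} if only classical information is carried from one interval to the next. The \emph{energy distribution} $\nu(E)$ of a protocol is the probability that the system has energy $E$ during the $j$th interval, averaged over $j$.

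Let the density change by $\delta p=\delta c\,f$, where $\int f\,dx=0$ and $|f|$ has finite moments; $f$ may contain Dirac deltas. We write $\langle f|g\rangle=\int fg\,dx$ and $\xi_k=\langle f|x^k\rangle$. Let $\mathcal P(z)$ be the probability of the record $z$, averaged over the intervals, and let a dot denote the derivative with respect to $c$. The FIO of the protocol is defined by
\begin{equation}
F_f=\langle f|F|f\rangle=\sum_z \dot{\mathcal P}(z)^2/\mathcal P(z),
\end{equation}
with an integral for continuous records. As usual in local estimation, the protocol may depend on the unperturbed $p$ and on $\tau$. For repeated projections on the initial state, the Zeno limit of the result of Ref.~\cite{Source} is
\begin{equation}\label{eq:source}
\Delta^2\chi_2\ge\frac{\chi_2}{m\,\Delta^2H}.
\end{equation}

\paragraph{Optimal Fisher Information.---}

The optimum involves two families of orthogonal polynomials. Let $P_n(x)$ be the monic orthogonal polynomials of $p$, let $h_n=\int pP_n^2dx$, and let $\bar x_n$ be the arithmetic mean of the zeros of $P_{n+1}$. We set
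\begin{equation}
y_n(x)=x^{2n+1}-(2n+1)\,\bar x_n\,x^{2n}.
\end{equation}
For the energies we define
\begin{equation}
\gamma_n(\nu)=\min_Q\sum_{E\in S}\nu(E)Q(E)^2,
\end{equation}
where $Q$ runs over real monic polynomials of degree $n$. Thus $\gamma_0=1$, and $\gamma_1$ is the energy variance. For a fixed integer $L\ge0$ we introduce the operator
\begin{multline}\label{eq:FIO}
\mathcal F_\nu=\sum_{n=0}^{L}\frac{\tau^{2n}\gamma_n(\nu)}{n!^2}
\bigg[\frac{|x^{2n}\rangle\langle x^{2n}|}{h_n}\\
+\Big(\frac{n+1}{2n+1}\Big)^2\frac{|y_n\rangle\langle y_n|}{h_{n+1}}\bigg].
\end{multline}
Its terms have different orders in $\tau$. To control each of them on its own scale, we measure errors by
\begin{equation}
\|f\|_\tau^2=\sum_{k=1}^{2L+1}\tau^{2\lfloor k/2\rfloor}\xi_k^2+\tau^{2L}\|f\|^2,
\end{equation}
where $\|f\|=\int(1+|x|)^{2L+d+3}|f|\,dx$.

Our main result has two parts, both valid for all sufficiently small $\tau$ and all $m$. First, \emph{every protocol with energy distribution $\nu$ satisfies, for all $f$,}
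\begin{equation}\label{eq:upper}
\frac{F_f}{m}\le\langle f|\mathcal F_\nu|f\rangle+C\tau\|f\|_\tau^2 .
\end{equation}
Second, \emph{if $d\ge2L+3$, then for every strictly positive distribution $\nu$ on $S$ there is one protocol satisfying, for all $f$,}
\begin{equation}\label{eq:lower}
\frac{F_f}{m}\ge\langle f|\mathcal F_\nu|f\rangle-C\Big(\tau+\frac{1}{m\tau^{2L+2}}\Big)\|f\|_\tau^2 .
\end{equation}
The constant and the range of $\tau$ depend only on $H$, $p$ and $L$ in Eq.~\eqref{eq:upper}, and also on $\nu$ in Eq.~\eqref{eq:lower}.

Hence the operators $m\mathcal F_\nu$ describe all that is attainable for $\tau\to0$ and $m\tau^{2L+2}\to\infty$. For positive $\nu$ they have rank $2L+1$ on the admissible perturbations. The moments appear in pairs $(\chi_{2n},\chi_{2n+1})$, whose two members do not compete. Different pairs compete only through the choice of $\nu$.

The protocol behind Eq.~\eqref{eq:lower} repeats the same operation at each event. Choose one eigenvector $|E\rangle$ for each energy and let $|\psi\rangle=\sum_E\sqrt{\nu(E)}|E\rangle$. Let $|\phi_0\rangle,\dots,|\phi_{d-1}\rangle$ be obtained by Gram-Schmidt orthonormalization of the vectors
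\begin{equation}\label{eq:basis}
i^j\int p(x)P_j(x)\,e^{-i\tau Hx}|\psi\rangle\,dx,\qquad 0\le j<d.
\end{equation}
The system is prepared in $|\psi\rangle$, measured in this basis at the next event, and reset. The outcome $j=0$ plays the role of survival, while the frequency of the outcome $n\ge1$ senses $\chi_{2n}$.

The odd moments are collected by $L+1$ pointers with positions $s=(s_0,\dots,s_L)$. Both the preparation and the basis are controlled by $s$, through a family $\nu_s$ in which $s_n$ shifts the $(2n+1)$th moment of the energy and leaves the lower ones unchanged. Each event then gives the $n$th pointer a mean momentum of order $\tau^{2n+1}$, which senses $y_n$, and a momentum variance of order $\tau^{2n+2}$. The momenta are read only at the end.

\paragraph{Zeno regime and Cram\'er-Rao bounds.---}

Suppose that $\chi_1,\dots,\chi_{2L+1}$ are all unknown and are coordinates for a family of densities, with $d\ge2L+3$. The Cram\'er-Rao bound on the variance of $\chi_k$ is $\max_f\tau^{2k}\xi_k^2/F_f$, where $f$ runs over the tangent space of the family. Its optimum is set by the Chebyshev numbers of the spectrum,
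\begin{equation}
t_n=\min_Q\max_{E\in S}|Q(E)|,
\end{equation}
with $Q$ monic of degree $n$. Note that $t_n>0$ exactly when $d>n$. By the minimax theorem $\max_\nu\gamma_n(\nu)=t_n^2$, as in optimal design theory \cite{Kiefer}.

For $\tau\to0$ and $m\tau^{2L+2}\to\infty$, the smallest bounds over all protocols are $\Delta^2\chi_1\simeq\tau^2h_1/m$ and, for $1\le n\le L$,
\begin{align}
\Delta^2\chi_{2n}&\simeq\frac{n!^2\,\tau^{2n}}{m\,t_n^2}\,h_n,\label{eq:even}\\
\Delta^2\chi_{2n+1}&\simeq\frac{(2n+1)^2n!^2\,\tau^{2n+2}}{m\,t_n^2}
\Big[\frac{h_{n+1}}{(n+1)^2}+\bar x_n^2h_n\Big].\label{eq:odd}
\end{align}
Here $\simeq$ means that the ratio tends to one. To see that no protocol does better, apply Eq.~\eqref{eq:upper} to the directions that change only $\chi_{2n}$ and $\chi_{2n+1}$, using $\gamma_n\le t_n^2$ and $\xi_{2n+1}=\langle f|y_n\rangle+(2n+1)\bar x_n\xi_{2n}$. For the converse, apply Eq.~\eqref{eq:lower} with a positive $\nu$ close to the maximizer of $\gamma_n$. On the tangent space $\|f\|_\tau^2$ is then comparable to $\langle f|\mathcal F_\nu|f\rangle$, so the error terms are negligible. In particular, Eq.~\eqref{eq:even} replaces $\chi_2$ in Eq.~\eqref{eq:source} by the variance $\chi_2-\chi_1^2$.

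The advantage for odd moments sets in well before this asymptotic regime. Let $k=2n+1$, and fix $f$ with $\xi_j=0$ for $j<k$ and $\xi_k\ne0$. \emph{For every $d$, every $m$ and small $\tau$, all protocols obey}
\begin{equation}\label{eq:finite}
\sqrt{F_f}\le\frac{2t_k|\xi_k|}{k\,n!^2}\,m\tau^k+C\sqrt{m\tau^{k+1}},
\end{equation}
\emph{and memoryless protocols obey $F_f\le Cm\tau^{k+1}$,} where $C$ now depends on $f$. If $d\le k$, the first term vanishes and no memory can improve on this order. \emph{If $d>k$, the optimum over all protocols is}
\begin{equation}\label{eq:Heisenberg}
F_f\simeq\Big(\frac{2t_k\xi_k}{k\,n!^2}\Big)^2m^2\tau^{2k}
\quad\text{for}\quad \tau^{1-k}\ll m\ll\tau^{-1-k},
\end{equation}
\emph{and one memory qubit suffices to attain it.} The information thus has Heisenberg scaling in the number of events. Near $m\sim\tau^{-1-k}$ it reaches the order $m\tau^{k-1}$ allowed by Eq.~\eqref{eq:upper}.

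This also answers the distinguishability question raised in Ref.~\cite{Source} for two densities whose moments first differ at an odd order $k<d$. A number of events of order $\tau^{-k}$ is necessary and sufficient to tell them apart, whereas memoryless protocols need at least order $\tau^{-k-1}$ (see SI).

\paragraph{Example.---}

Take the model of Ref.~\cite{Source}: $N$ spins with $H=\omega\sum_{i=1}^N\sigma_z^{(i)}$, and intervals uniform on $[\mu_1,\mu_2]$. Then $d=N+1$ and, with $\ell=\mu_2-\mu_1$, we have $\tau^2h_1=\ell^2/12$ and $\tau^4h_2=\ell^4/180$. Moreover $t_1=N\omega$, and $t_n\simeq2(N\omega/2)^n$ for large $N$ and fixed $n\ge1$. The optimal information on $\chi_k$ in the linear regime therefore grows as $N^{2\lfloor k/2\rfloor}$.

Let $N$ be a multiple of four. Equation~\eqref{eq:even} gives $\Delta^2\chi_2\simeq\ell^2/(12mN^2\omega^2)$. For the ratio $\mu_2=6\mu_1$ used in Ref.~\cite{Source}, this is smaller by a factor $172/25$ than Eq.~\eqref{eq:source} for the best probe, a GHZ state.

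For the third moment we have $t_3=(N\omega)^3/4$. The optimal information on $\chi_3$, at fixed $\chi_1$ and $\chi_2$, is
\begin{equation}
F_{33}\simeq
\begin{cases}
m^2(N\omega)^6/36, & \tau^{-2}\ll m\ll\tau^{-4},\\[2pt]
80\,m(N\omega)^2/\ell^4, & m\gg\tau^{-4},
\end{cases}
\end{equation}
while memoryless protocols give $O(m/\ell^2)$. In the first range the memory qubit selects between two probe states close to $\sqrt{1/3}\,|{\pm N\omega}\rangle+\sqrt{2/3}\,|{\mp N\omega/2}\rangle$. These are code words of Chebyshev type, introduced in Ref.~\cite{Layden} for sensing a nonlinear Hamiltonian.

The trade-off between pairs is also explicit. The monic orthogonal polynomials of $\nu$ satisfy $EQ_1=Q_2+aQ_1+\gamma_1$ for some real $a$. Taking norms gives
\begin{equation}
\gamma_2\le\gamma_1(N^2\omega^2-\gamma_1),
\end{equation}
with equality for symmetric distributions on $\{0,\pm N\omega\}$. A protocol that is optimal for $\chi_2$ and $\chi_3$ therefore has no information on $\chi_4$ and $\chi_5$ at leading order.

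\paragraph{Conclusions and Outlooks.---}

We have derived the optimal FIO for stochastic quantum measurements in the Zeno limit, together with protocols attaining it. Each of its terms is a product of a factor that depends on the energy distribution and a factor that depends on the waiting times. Even moments are read from the counts of the different ways of leaving the initial state. Odd moments accumulate as phases in a memory, which changes their scaling both in $\tau$ and in $m$. The proofs do not use the positivity of the intervals, so they apply equally to a weak random field coupled to $H$.

The results assume independent intervals, Hamiltonian evolution and ideal control, and Eq.~\eqref{eq:lower} covers moments up to an odd order $2L+1\le d-2$. Correlated intervals, a noisy memory and the joint optimum for the remaining moments are natural next problems.

\onecolumngrid
\appendix
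\newpage

\section{Supplementary Information}

Expansions in $\tau$ are Taylor expansions to a finite order, and no convergence is needed. We write $(g,g')_p=\int p\,\bar g\,g'dx$, with norm $\|g\|_p$, and $\eta_n=\langle f|y_n\rangle$. We shall use
\begin{equation}\label{eq:identities}
P_j=x^j-j\bar x_{j-1}x^{j-1}+\dots,\qquad
(P_j,x^{j+1})_p=(j+1)\bar x_jh_j,\qquad
\sum_{j=0}^n\frac{(-1)^j}{j!\,(2n+1-j)!}=\frac{(-1)^n}{(2n+1)\,n!^2}.
\end{equation}
The first relation is the definition of $\bar x_{j-1}$. The second follows from $(P_j,P_{j+1})_p=0$, and the third from $\sum_{j\le n}(-1)^j\binom{2n+1}{j}=(-1)^n\binom{2n}{n}$.

\subsection{Purification bound}

We first derive the form of the purification bound \cite{Fujiwara,DDM,Kurdzialek} that we need. Let $u_E(x)=e^{-i\tau Ex}$. To vectors $v_E\in L^2(p)$ we associate the kernel $X(E',E)=(u_{E'},v_E)_p$, with adjoint $X^\dagger(E',E)=\overline{X(E,E')}$. Suppose that on $S\times S$
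\begin{equation}\label{eq:kernel}
X+X^\dagger=G,\qquad G(E',E)=\int f(x)\,e^{i\tau(E'-E)x}dx .
\end{equation}
Since $G(E,E)=0$, we have $X(E,E)=i\beta(E)$ with $\beta$ real. We claim that every protocol obeys
\begin{equation}\label{eq:purif}
\sqrt{F_f}\le2m\max_{E\in S}|\beta(E)|+2\Big(m\sum_E\nu(E)\|v_E\|_p^2\Big)^{1/2}.
\end{equation}

Let $\Pi_E$ be the spectral projectors of $H$, and put $V=\sum_E\Pi_E\otimes u_E$ and $\dot V=\sum_E\Pi_E\otimes v_E$. The partial trace of $V\rho V^\dagger$ over $L^2(p)$ is the averaged evolution during one interval. By Eq.~\eqref{eq:kernel}, the partial trace of $\dot V\rho V^\dagger+V\rho\dot V^\dagger$ is its derivative.

Purify the initial state and all the operations, and call $\Phi$ the final vector. Let $\dot\Phi$ be the sum of the $m$ vectors obtained by replacing one $V$ by $\dot V$. For an element $M_z$ of the final measurement, $\dot{\mathcal P}(z)=2\,\mathrm{Re}\langle\Phi|M_z|\dot\Phi\rangle$, so that $\dot{\mathcal P}(z)^2\le4\mathcal P(z)\langle\dot\Phi|M_z|\dot\Phi\rangle$. Hence $F_f\le4\|\dot\Phi\|^2$. Continuous records are covered by taking the supremum over finite partitions.

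Now split $\dot V=iV\beta(H)+V_\perp$, where $V^\dagger V_\perp=0$ and $V_\perp^\dagger V_\perp\le\sum_E\|v_E\|_p^2\Pi_E$. Each of the $m$ terms containing $\beta$ has norm at most $\max|\beta|$. The terms containing $V_\perp$ are mutually orthogonal, because the later insertion produces a factor $V^\dagger V_\perp$ in their scalar product. Their squared norms add up to at most $m\sum_E\nu(E)\|v_E\|_p^2$. This proves Eq.~\eqref{eq:purif}.

\subsection{Choice of the purification in the Zeno limit}

Let $n\le L+1$ and assume $\xi_j=0$ for $j<2n$. Let $Q$ be monic of degree $n$, with its zeros in the convex hull of $S$. We construct a solution of Eq.~\eqref{eq:kernel} with
\begin{equation}\label{eq:sol1}
\beta=0,\qquad v_E=\frac{(-i\tau)^n}{n!}Q(E)\,g_n+O(\tau^{n+1}\|f\|),\qquad
2g_n=\xi_{2n}\frac{P_n}{h_n}+\frac{n+1}{2n+1}\,\eta_n\frac{P_{n+1}}{h_{n+1}},
\end{equation}
uniformly in $Q$. If also $\xi_{2n}=0$, and $T$ is a fixed real monic polynomial of degree $2n+1$, we construct a second solution with
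\begin{equation}\label{eq:sol2}
\beta(E)=-\frac{\tau^{2n+1}\xi_{2n+1}}{(2n+1)\,n!^2}\,T(E),\qquad v_E=O(\tau^{n+1}\|f\|).
\end{equation}
By linearity we may take $\|f\|=1$.

\emph{Cost of a kernel.} We have $(u_{E'},P_j)_p=h_j(i\tau)^j[E'^j+O(\tau)]/j!$, and the powers $E'^j$ with $j<d$ are a basis of the functions on $S$. Thus any kernel of size $\epsilon$ is produced exactly by vectors $v_E=O(\epsilon\tau^{1-d})$.

A better estimate holds for monomials. Choose a polynomial $g$ with $(x^j,g)_p=a!\,\delta_{ja}$ for $j<a+d$. Then $(u_{E'},g)_p=(i\tau E')^a+O(\tau^{a+d})$, and the remainder is removed by an $O(\tau)$ change of $g$. Therefore the kernel $\tau^rE'^aE^b$ is produced exactly by vectors $v_E=O(\tau^{r-a})$. It fits in the error terms of Eqs.~\eqref{eq:sol1} and \eqref{eq:sol2} whenever $r-a\ge n+1$, in which case we call it \emph{negligible}.

\emph{Matching $G$.} Put $w_a=(x^a,g_n)_p$. By Eq.~\eqref{eq:identities}, $w_a=0$ for $a<n$, $2w_n=\xi_{2n}$ and $2w_{n+1}=\frac{n+1}{2n+1}\xi_{2n+1}$. The kernel $X_0$ of the leading term in Eq.~\eqref{eq:sol1} and the kernel $G$ have the expansions
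\begin{equation*}
X_0=\frac{(-i\tau)^nQ(E)}{n!}\sum_{a\ge n}w_a\frac{(i\tau E')^a}{a!},\qquad
G=\sum_{a+b\ge2n}\xi_{a+b}\frac{(i\tau E')^a(-i\tau E)^b}{a!\,b!}.
\end{equation*}
We keep the orders below $\tau^{2n+d+1}$ and treat $E$ and $E'$ as real variables. The Hermitian kernel $G-X_0-X_0^\dagger$ is then a sum of monomials $\tau^rE'^aE^b$ with $r\ge2n$ and $a+b\le r$. All of them have $r-\min(a,b)\ge n+1$. Indeed, the only possible exception is $\tau^{2n}E'^nE^n$, and its coefficient is $(\xi_{2n}-2w_n)/n!^2=0$.

Let $X_1$ collect the monomials with $a<b$ and one half of those with $a=b$. It is negligible, and $X_0+X_1$ solves Eq.~\eqref{eq:kernel} to the order kept.

\emph{Adjusting the diagonal.} To this order the diagonal of $X_0+X_1$ is purely imaginary. Its part of order $\tau^{2n}$ has real coefficients, and hence vanishes. The coefficient of $\tau^{2n+1}E^{2n+1}$ comes from the terms $a\le n$ of $G$, from $X_0$, and from the term $(a,b)=(n,n+1)$ of $-X_0^\dagger$. By Eq.~\eqref{eq:identities} it equals
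\begin{equation}\label{eq:obstruction}
-\frac{i}{n!^2}\Big[\frac{\xi_{2n+1}}{2n+1}-\frac{2w_{n+1}}{n+1}\Big],
\end{equation}
which is zero for our choice of $g_n$.

Every other diagonal monomial $i\tau^rE^j$ has either $r=2n+1$ and $j\le2n$, or $r\ge2n+2$ and $j\le r$. In both cases $r-\lceil j/2\rceil\ge n+1$. It is therefore the diagonal of the negligible kernel $\frac i2\tau^r(E'^aE^b+E'^bE^a)$, with $a=\lfloor j/2\rfloor$ and $b=\lceil j/2\rceil$. This kernel is anti-Hermitian, so adding a real multiple of it does not affect Eq.~\eqref{eq:kernel}. In this way we cancel all such monomials.

There remains a Hermitian defect of size $O(\tau^{2n+d+1})$ in Eq.~\eqref{eq:kernel}. We add one half of it to $X$, and then subtract the remaining imaginary diagonal, which has the same size. This changes $v_E$ by $O(\tau^{2n+2})$ and establishes Eq.~\eqref{eq:sol1}, with $\beta$ exactly zero.

If $\xi_{2n}=0$, the same steps apply with $X_0=0$. The term \eqref{eq:obstruction}, now with $w_{n+1}=0$, survives. The lower powers of $E$ at order $\tau^{2n+1}$ can be given any imaginary coefficients, and choosing them according to $T$ gives Eq.~\eqref{eq:sol2}.

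\subsection{Derivation of the upper bounds}

For $1\le k\le2L+1$, let $f_k$ be $p$ times a polynomial, chosen so that $\langle f_k|x^j\rangle=\delta_{jk}$ for $0\le j\le2L+1$. Put $f_0=0$ and decompose
\begin{equation*}
f=\sum_{n=0}^{L}\big(\xi_{2n}f_{2n}+\xi_{2n+1}f_{2n+1}\big)+f_\perp .
\end{equation*}
The moments of $f_\perp$ vanish up to order $2L+1$, and $\|f_\perp\|\le C\|f\|$.

Let $Q_n$ be the monic orthogonal polynomials of the energy distribution $\nu$ of the protocol. If $n$ is at least the size of the support of $\nu$, take instead a monic polynomial of degree $n$ whose set of zeros is that support. In all cases the zeros lie in the convex hull of $S$, and $\sum_E\nu\,Q_nQ_l=\gamma_n\delta_{nl}$. Apply Eq.~\eqref{eq:sol1} to each term of the decomposition, with $n=L+1$ for $f_\perp$, and add the results. We obtain a solution with $\beta=0$ and
\begin{equation*}
v_E=\sum_{n=0}^L\frac{(-i\tau)^n}{n!}Q_n(E)\,g_n+O(\tau\|f\|_\tau).
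\end{equation*}
The sum is $O(\|f\|_\tau)$, and the orthogonality of the $Q_n$ removes its cross terms. Thus
\begin{equation*}
4\sum_E\nu(E)\|v_E\|_p^2=\sum_{n=0}^L\frac{\tau^{2n}\gamma_n}{n!^2}\|2g_n\|_p^2+O(\tau\|f\|_\tau^2)
=\langle f|\mathcal F_\nu|f\rangle+O(\tau\|f\|_\tau^2),
\end{equation*}
uniformly in $\nu$. With Eq.~\eqref{eq:purif} this proves Eq.~\eqref{eq:upper}.

Equation~\eqref{eq:finite} follows from Eqs.~\eqref{eq:purif} and \eqref{eq:sol2}, with $T$ the polynomial attaining $t_k$. For $m=1$ it gives $F_f\le C\tau^{k+1}$. The information of a memoryless protocol is the sum of the informations of the single outcomes conditioned on the earlier ones, and so it is at most $Cm\tau^{k+1}$.

\subsection{Amplitudes of the controlled measurement}

Let $\nu$ be strictly positive. Up to positive factors, the vectors \eqref{eq:basis} are $\kappa_j(H)|\psi\rangle$, where
\begin{equation*}
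\kappa_j(E)=\frac{j!\,(P_j,u_E)_p}{(-i\tau)^jh_j}=E^j-i\tau\bar x_jE^{j+1}+\dots
\end{equation*}
The coefficient of $\tau^r$ is a multiple of $E^{j+r}$. Hence $|\phi_j\rangle=\phi_j(H)|\psi\rangle$, where the functions $\phi_j$ are obtained by orthonormalizing $\kappa_0,\dots,\kappa_{d-1}$ in $L^2(\nu)$. They are smooth in $\nu$ and $\tau$, and equal $Q_j/\sqrt{\gamma_j}$ at $\tau=0$. This limit is the mode-sorting basis used in imaging \cite{Tsang17,ZJ19,Zhang}. The same two families of polynomials also appear in the optimal recovery from a weak random rotation \cite{Chowdhury}.

The amplitudes $A_j(x)=\langle\phi_j|e^{-i\tau Hx}|\psi\rangle$ satisfy $e^{-i\tau Ex}=\sum_jA_j(x)\phi_j(E)$ on $S$, and $\sum_j|A_j(x)|^2=1$. For these amplitudes, their derivatives in $\nu$ and their products, the coefficient of $\tau^r$ is a polynomial in $x$ of degree at most $r$. A remainder $O(\tau^r)$ is bounded by $C\tau^r(1+|x|)^r$, uniformly on compact sets of positive $\nu$. Order by order we have $e^{-i\tau Ex}=\sum_l(-i\tau)^l\kappa_l(E)P_l(x)/l!$. Since $\phi_j$ is orthogonal to $\kappa_l$ for $l<j$,
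\begin{equation}\label{eq:A}
A_j=\frac{(-i\tau)^j}{j!}\sqrt{\gamma_j}\,P_j+O(\tau^{j+1}).
\end{equation}

Now let $\nu$ depend smoothly on a parameter, with derivative $\partial$. Assume $d\ge2n+2$ and
\begin{equation}\label{eq:path}
\sum_E\partial\nu(E)E^j=0\quad(j\le2n),\qquad \sum_E\partial\nu(E)E^{2n+1}=\lambda .
\end{equation}
The derivative $\partial\phi_l$ is a combination of $\phi_0,\dots,\phi_l$, with a real coefficient for $\phi_l$. Differentiating the orthonormality relations fixes these coefficients. Differentiating $e^{-i\tau Ex}=\sum_jA_j\phi_j$ then gives
\begin{equation}\label{eq:dA}
\partial A_j=\tfrac12D_{jj}A_j+\sum_{l>j}D_{jl}A_l,\qquad D_{jl}=\sum_E\partial\nu(E)\,\overline{\phi_j(E)}\,\phi_l(E).
\end{equation}
Each $\phi_j$ is a combination of $\kappa_0,\dots,\kappa_j$ with bounded coefficients, the last being $\gamma_j^{-1/2}+O(\tau)$. By Eq.~\eqref{eq:path}, $D_{jl}=O(\tau^{\max(2n+1-j-l,\,0)})$, and more precisely
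\begin{equation}\label{eq:D}
\sqrt{\gamma_j\gamma_l}\,D_{jl}=
\begin{cases}
\lambda+O(\tau), & j+l=2n+1,\\
-i\tau\lambda(\bar x_l-\bar x_j)+O(\tau^2), & j+l=2n.
\end{cases}
\end{equation}

The term $(j,l)$ in Eq.~\eqref{eq:dA} is thus $O(\tau^{\max(2n+1-j,\,l)})$. This is $O(\tau^{n+2})$ unless $n\le j\le l\le n+1$. For the remaining terms, Eq.~\eqref{eq:D} gives $D_{nn}=O(\tau^2)$ and the value of $D_{n,n+1}$. The minimum property of $Q_{n+1}$ gives $D_{n+1,n+1}=\partial\ln\gamma_{n+1}+O(\tau)$. Therefore $\partial A_j=O(\tau^{n+1})$ for all $j$, and
\begin{equation}\label{eq:dAlead}
\partial A_j=\delta_{jn}\,\frac{(-i\tau)^{n+1}\lambda}{(n+1)!\sqrt{\gamma_n}}\,P_{n+1}+O(\tau^{n+2})
\qquad\text{if }\partial\gamma_{n+1}=0 .
\end{equation}

We also need the phase gradient
\begin{equation*}
B(x)=\mathrm{Im}\sum_j\overline{A_j}\,\partial A_j=\mathrm{Im}\sum_{j<l}\overline{A_j}D_{jl}A_l .
\end{equation*}
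Its term $(j,l)$ is $O(\tau^{\max(2n+1,\,j+l)})$, and at order $\tau^{2n+1}$ it is a multiple of $P_jP_l$. By Eqs.~\eqref{eq:A} and \eqref{eq:D}, up to a polynomial of degree less than $2n$, the coefficient of $\tau^{2n+1}$ in $B$ is
\begin{equation*}
-(-1)^n\lambda\bigg[\sum_{j=0}^{n}\frac{(-1)^jP_jP_{2n+1-j}}{j!\,(2n+1-j)!}
+\sum_{j=0}^{n-1}\frac{(-1)^j(\bar x_{2n-j}-\bar x_j)P_jP_{2n-j}}{j!\,(2n-j)!}\bigg].
\end{equation*}
By Eq.~\eqref{eq:identities}, the coefficient of $x^{2n+1}$ in the bracket is $(-1)^n/[(2n+1)n!^2]$. The coefficient of $x^{2n}$ in the first sum is
\begin{equation*}
\sum_{j=0}^{n-1}\frac{(-1)^j\bar x_j}{j!\,(2n-j)!}-\sum_{j=0}^{n}\frac{(-1)^j\bar x_{2n-j}}{j!\,(2n-j)!}.
\end{equation*}
The second sum in the bracket cancels all of this except $-(-1)^n\bar x_n/n!^2$. We conclude that
\begin{equation}\label{eq:B}
B(x)=-\frac{\lambda\,\tau^{2n+1}}{(2n+1)\,n!^2}\,y_n(x)+\tau^{2n+1}R(x)+O(\tau^{2n+2}),\qquad \deg R<2n .
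\end{equation}
Moreover, $B$ contains no monomial $\tau^{2n+2}x^{2n+2}$. Indeed, the monomials $\tau^rx^r$ are obtained by setting $\tau=0$ in the $\phi_j$ at fixed $\mu=\tau x$. The $\phi_j$ are then real, so $\mu\to-\mu$ conjugates each $A_j$, and $B$ is odd in $\mu$.

\subsection{Attainability of the optimal operator}

\emph{The protocol.} Let $d\ge2L+3$. We choose $\nu_s$ so that its moment of order $2n+1$ exceeds that of $\nu$ by $s_n$ for $n\le L$, while $\gamma_j(\nu_s)=\gamma_j(\nu)$ for $j\le L+1$. Since $\gamma_j$ is the moment of order $2j$ minus a smooth function of the lower moments, these conditions fix that moment as a function of $s_0,\dots,s_{j-1}$. The powers $1,E,\dots,E^{2L+2}$ are independent on $S$. Hence the prescribed moments are realized by a smooth positive family, equal to $\nu$ at $s=0$, on some cube $|s_n|\le\delta$. The derivative $\partial_n=\partial/\partial s_n$ satisfies Eq.~\eqref{eq:path} with $\lambda=1$, and $\partial_n\gamma_{n+1}=0$. We call $B_n$ its phase gradient and put $\bar B_n(s)=\int pB_n\,dx$.

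The pointers start in the wave function $\varphi(s)e^{-im\Theta(s)}$, where
\begin{gather*}
\varphi(s)=\prod_{n=0}^L\delta_n^{-1/2}\varphi_0(s_n/\delta_n),\qquad
\Theta(s)=\int_0^1\sum_ns_n\bar B_n(ts)\,dt,\\
\delta_n=\frac{K}{\sqrt m\,\tau^{n+1}},\qquad K^2=\min\{\tau^{-1},\,\delta^2m\tau^{2L+2}\}.
\end{gather*}
Here $\varphi_0$ is a fixed real, smooth, normalized function supported in $[-1,1]$, and $\delta_n\le\delta$. Before each interval the system is prepared in $|\psi_s\rangle$, controlled by $s$. At the event, a controlled unitary maps $|\phi_j^s\rangle$ to a fixed basis $|j\rangle$, after which $j$ is measured and the system is reset. This multiplies the pointer wave function by $A_j^s(x)$.

The record consists of the numbers $m_j$ of outcomes $j$ and of the final momenta $J_n=-i\partial_n$. None of this depends on $f$. For a given $f$ we consider the statistic
\begin{equation*}
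Z=\sum_{n=0}^L\Big(\frac{a_n}{\tau^n}\,m_n+\frac{b_n}{\tau^{n+1}}\,J_n\Big),\qquad
a_n=\frac{\tau^n\xi_{2n}}{h_n},\qquad b_n=-\frac{(n+1)^2\gamma_n\,\tau^n\eta_n}{(2n+1)\,h_{n+1}} .
\end{equation*}
We normalize $\|f\|_\tau=1$, so that $a_n$ and $b_n$ are $O(1)$. The mean square of $\dot{\mathcal P}/\mathcal P-(Z-\langle Z\rangle)$ is nonnegative, and therefore
\begin{equation}\label{eq:stat}
F_f\ge2\,\partial_c\langle Z\rangle-\Delta^2Z .
\end{equation}

\emph{The signal.} For given intervals the mean of $Z$ is a constant plus $\sum_{i=1}^mW(x_i)$, where
\begin{equation*}
W(x)=\int ds\,\varphi^2\sum_n\big[a_n\tau^{-n}|A_n(x)|^2+b_n\tau^{-n-1}B_n(x)\big].
\end{equation*}
Thus $\partial_c\langle Z\rangle=m\langle f|W\rangle$. We expand $\tau^{-n}|A_n|^2$ and $\tau^{-n-1}B_n$ up to remainders $O(\tau^{L+1})$, which contribute $O(\tau^{L+1}\|f\|)=O(\tau)$. All moments that occur obey $\xi_k=O(\tau^{-\lfloor k/2\rfloor})$. A monomial $\tau^rx^k$ therefore contributes $O(\tau)$ unless $r\le\lfloor k/2\rfloor$.

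In $\tau^{-n}|A_n|^2$ we have $r\ge n$ and $k\le r+n$, so only $\tau^nx^{2n}$ survives. In $\tau^{-n-1}B_n$ we have $r\ge n$ and $k\le r+n+1$. This leaves $\tau^nx^{2n}$, $\tau^nx^{2n+1}$ and $\tau^{n+1}x^{2n+2}$, the last of which was shown to be absent. By Eqs.~\eqref{eq:A} and \eqref{eq:B},
\begin{equation}\label{eq:signal}
\frac{\partial_c\langle Z\rangle}{m}=\sum_{n=0}^L\frac{\tau^n}{n!^2}\Big[a_n\gamma_n\xi_{2n}-\frac{b_n\eta_n}{2n+1}\Big]+O(\tau)
=\langle f|\mathcal F_\nu|f\rangle+O(\tau).
\end{equation}

\emph{The noise.} Let $\Psi_s=\sum_j|j\rangle\otimes A_j^s$, a unit vector in $\mathbb C^d\otimes L^2(p)$. The record is distributed as the commuting observables $m_n$ and $J_n$ in the state $\Xi=\varphi\,e^{-im\Theta}\Psi_s^{\otimes m}$. Define
\begin{equation*}
e_n=\tau^{-n}|n\rangle\otimes A_n,\qquad e_n'=-i\tau^{-n-1}\partial_n\Psi_s,\qquad \Upsilon=\sum_n(a_ne_n+b_ne_n').
\end{equation*}
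By Eqs.~\eqref{eq:A} and \eqref{eq:dAlead}, up to $O(\tau)$ the vectors $e_n$ and $e_n'$ are multiples of $|n\rangle\otimes P_n$ and $|n\rangle\otimes P_{n+1}$, respectively. Any two different vectors among them thus have scalar product $O(\tau)$. It follows that, uniformly in $s$,
\begin{equation*}
\|\Upsilon\|^2=\sum_n\Big[\frac{a_n^2\gamma_nh_n}{n!^2}+\frac{b_n^2h_{n+1}}{(n+1)!^2\gamma_n}\Big]+O(\tau)=\langle f|\mathcal F_\nu|f\rangle+O(\tau).
\end{equation*}

The same orthogonality gives
\begin{equation*}
\partial_l\|A_n\|_p^2=O(\tau^{n+l+2}),\qquad
\Omega_{ln}\equiv\partial_l\bar B_n-\partial_n\bar B_l=2\,\mathrm{Im}\langle\partial_l\Psi_s|\partial_n\Psi_s\rangle=O(\tau^{n+l+3}).
\end{equation*}
The definition of $\Theta$ implies $\bar B_n-\partial_n\Theta=\int_0^1t\sum_ls_l\,\Omega_{ln}(ts)\,dt$. Consequently the real function
\begin{equation*}
\bar z(s)=\sum_n\big[a_n\tau^{-n}\|A_n\|_p^2+b_n\tau^{-n-1}(\bar B_n-\partial_n\Theta)\big]
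\end{equation*}
satisfies $\bar z(s)-\bar z(0)=O(\sum_l\tau^{l+2}\delta_l)=O(K\tau/\sqrt m)$ on the support of $\varphi$.

Let $\Upsilon_\perp$ be the part of $\Upsilon$ orthogonal to $\Psi_s$. The product rule gives
\begin{equation*}
e^{im\Theta}[Z-m\bar z(0)]\,\Xi=\Big\{m[\bar z(s)-\bar z(0)]\varphi-i\sum_n\frac{b_n\partial_n\varphi}{\tau^{n+1}}\Big\}\Psi_s^{\otimes m}
+\varphi\sum_{i=1}^m\Psi_s^{\otimes(i-1)}\otimes\Upsilon_\perp\otimes\Psi_s^{\otimes(m-i)} .
\end{equation*}
For each $s$ the $m+1$ vectors on the right are orthogonal. Since $\|\partial_n\varphi\|=O(1/\delta_n)$, we obtain
\begin{equation}\label{eq:noise}
\frac{\Delta^2Z}{m}\le\langle f|\mathcal F_\nu|f\rangle+O\big(\tau+K^2\tau^2+K^{-2}\big).
\end{equation}
With our choice of $K$, Eqs.~\eqref{eq:stat}, \eqref{eq:signal} and \eqref{eq:noise} prove Eq.~\eqref{eq:lower}.

\subsection{Heisenberg scaling and distinguishability with one memory qubit}

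Let $k=2n+1<d$ and $\xi_j=0$ for $j<k$. By linear programming duality for $t_k$, there is a real function $\sigma$ on $S$ with $\sum_E|\sigma|=1$, $\sum_E\sigma E^j=0$ for $j<k$, and $\sum_E\sigma E^k=t_k$. Building a code from such a dual solution follows Ref.~\cite{Layden}. Fix $0<\epsilon<1$ and set
\begin{equation*}
\nu_s=(1-\epsilon)(|\sigma|+s\sigma)+\epsilon/d,\qquad -1\le s\le1 .
\end{equation*}
This family is positive and satisfies Eq.~\eqref{eq:path} with $\lambda=(1-\epsilon)t_k$.

Run the controlled measurement with a qubit, whose basis states correspond to $s=\pm1$, in place of the pointers. Start from their equal superposition and discard the outcomes. Each event multiplies the coherence of the qubit by
\begin{equation*}
\sum_j\overline{A_j^{-}(x)}\,A_j^{+}(x)=1+\int_{-1}^1\sum_j\overline{A_j^{-}}\,\partial A_j^s\,ds=1+i\int_{-1}^1B\,ds+O(\tau^{k+1}),
\end{equation*}
where $A_j^\pm$ are the amplitudes at $s=\pm1$. The last step uses that both $\partial A_j^s$ and $A_j^s-A_j^-$ are $O(\tau^{n+1})$. Let $\zeta$ be the average of this factor over $p$. By Eq.~\eqref{eq:B},
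\begin{equation}\label{eq:zeta}
\zeta=1+O(\tau^k),\qquad |\zeta|=1-O(\tau^{k+1}),\qquad \dot\zeta=-\frac{2i\lambda\xi_k\tau^k}{k\,n!^2}+O(\tau^{k+1}).
\end{equation}
After $m$ events, measure the qubit in the equatorial basis whose two outcomes are equally likely for the unperturbed $p$. This gives $F_f=m^2|\zeta|^{2m}[\mathrm{Im}(\dot\zeta/\zeta)]^2$. For $m\tau^{k+1}\to0$, this is asymptotic to $(1-\epsilon)^2$ times the right-hand side of Eq.~\eqref{eq:Heisenberg}, and $\epsilon$ is arbitrary. For $m\tau^{k-1}\to\infty$, the second term of Eq.~\eqref{eq:finite} is negligible. Together these prove Eq.~\eqref{eq:Heisenberg}.

Finally, let $p_\pm$ be densities with finite moments that first differ at order $k$. Put $p=(p_++p_-)/2$ and $f=(p_+-p_-)/2$. The coherence factors after $m$ events are exactly $(\zeta\pm\dot\zeta)^m$. For $m=\lceil\pi/(2|\dot\zeta|)\rceil=O(\tau^{-k})$, their moduli tend to one and their phase difference tends to $\pi$, so the error probability tends to zero.

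Conversely, the two averaged evolutions differ by $O(\tau^k)$ in diamond norm, because $G=O(\tau^k)$. No protocol can therefore distinguish them with $o(\tau^{-k})$ events. In a memoryless protocol, the conditional laws of each outcome under $p_\pm$ are $\mathcal P\pm\dot{\mathcal P}$. Their relative entropies with respect to $\mathcal P$ are at most $\sum_z\dot{\mathcal P}^2/\mathcal P\le C\tau^{k+1}$. By the chain rule and Pinsker's inequality, the two records are then indistinguishable for $m=o(\tau^{-k-1})$.

\end{document}
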